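\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\del}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AG}{\mathsf{A}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\SFH}{\mathit{SFH}}

\begin{document}

\title{Leaf diagrams and virtual torsion in Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heegaard Floer homology; finite cover; pseudo-Anosov flow; independence poset}

\begin{abstract}
We prove that every finitely generated abelian group is a direct summand of the Heegaard Floer homology of some finite cover of any closed hyperbolic $3$-manifold. Along a sequence of further covers, the number of such summands is exponential in the degree. The proof uses the two foliations of a pseudo-Anosov map in place of the two families of circles in a grid diagram.
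\end{abstract}

\maketitle

\section{Introduction}

A grid diagram turns knot Floer homology into the homology of a partially ordered set. Sarkar \cite{Sar} proposed to understand Floer homology through the structure of this poset, and studied the shellability of its intervals. That line of work led to the knot Floer spectrum of Manolescu and Sarkar \cite{MS}. It also raises the question of how complicated the homology of such a poset can be.

For a long time no torsion was known in $\wh{\HF}$ or $\wh{\HFK}$, although Jabuka and Mark had found torsion in $\HF^+(\Sigma_g\times S^1)$ \cite{JM}. Recently Cheng, Li and Wang \cite{CLW} embedded simplicial chain complexes into grid complexes. For each $n$ they obtained a knot, and then a homology sphere, whose Floer homology has a $\Z/n$ summand. Their diagrams are built to order, and so the examples say little about a $3$-manifold that is given in advance.

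We will show that all of this complexity is already present in the finite covers of each closed hyperbolic $3$-manifold.

\begin{thm}\label{thm:main}
Let $Y$ be a closed oriented hyperbolic $3$-manifold, and let $\AG$ be a finitely generated abelian group. Then $Y$ has a finite cover $Y'$ such that $\AG$ is a direct summand of both $\wh{\HF}(Y';\Z)$ and $\HF^+(Y';\Z)$.

Moreover, $Y'$ can be chosen along with an integer $m\geq1$, so that for every $n$ prime to $m$ some $n$-fold cyclic cover $Y_n$ of $Y'$ has $\AG^{\oplus 2^n}$ as a direct summand of both $\wh{\HF}(Y_n;\Z)$ and $\HF^+(Y_n;\Z)$.
\end{thm}

This is the Floer counterpart of Sun's theorem \cite{Sun} that every finite abelian group is a summand of $H_1$ of a finite cover. Exponential growth is the most one can ask for: lifting a Heegaard diagram shows that $\wh{\HF}$ of a $d$-fold cover is generated by at most $c^d$ elements, where $c$ depends only on $Y$. Some hypothesis on $Y$ is needed, since the finite covers of $\Sigma_g\times S^1$ are again products and have torsion-free $\wh{\HF}$ \cite{JM}. Throughout, we use integer coefficients and orientations for which the surgery triangle is exact, such as the canonical ones of \cite{AM}.

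The proof has three parts. After passing to a fibered cover, we draw a prescribed poset using polygons bounded by stable and unstable leaves of the monodromy. Joining these leaves by flow boxes gives a sutured handlebody $M$, whose Floer complex contains the chain complex of the poset. Finally, we construct a finite cover and a surface in it whose complement is the union of $M$ and a product.

The idea of placing a simplicial chain complex inside a Floer complex comes from \cite{CLW}, although our construction is different. Alfieri and Tsang \cite{AT} also relate Floer generators to closed orbits of pseudo-Anosov flows, and Liu \cite{Liu} applies virtual retractions to subgroups carried by such flows. The construction of the surface follows the cross-section arguments of Fried \cite{Fri}, and the passage to closed manifolds follows Ozsv\'ath--Szab\'o \cite{OSsymp} and Ni \cite{Ni}.

\section{Partially ordered sets}\label{sec:posets}

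For a finite graph $G$, let $I(G)$ be the poset of independent sets of vertices, including the empty set. Its closed intervals are Boolean lattices, so in the language of \cite{Sar} it is a GT poset with shellable intervals. A \emph{signed complex} on $I(G)$ is a chain complex freely generated by $I(G)$, whose differential has coefficient $\pm1$ on every covering relation and no other terms. We require the differential to go down along all the covering relations, or up along all of them.

\begin{lem}\label{lem:poset}
For every finitely generated abelian group $\AG$ there is a connected bipartite graph $G$ with the following properties. Its two classes of vertices are called \emph{large} and \emph{small}, every small vertex has degree two, and the homology of every signed complex on $I(G)$ has $\AG$ as a direct summand.
\end{lem}

\begin{proof}
The cycles supported on the boundary of a simplex form an infinite cyclic group. So, by induction on cardinality, we can change the signs of the generators of a signed complex to make it the augmented simplicial chain or cochain complex of $I(G)$. These two have isomorphic homology as ungraded groups.

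The rest is the duality of Csorba \cite{Cso}. Let $X$ be a disconnected finite flag complex whose reduced homology has $\AG$ as a summand. Let $\Xi$ be the complement of its $1$-skeleton; this graph is connected, and $I(\Xi)$ is the face poset of $X$. Obtain $G$ by subdividing each edge of $\Xi$ with a small vertex.

Filter the chain complex of $I(G)$ by the number of large vertices. For a fixed set $\sigma$ of large vertices, the admissible sets of small vertices form a full simplex on the edges of $\Xi$ that $\sigma$ misses. This is acyclic unless $\sigma$ meets every edge, that is, unless the complement of $\sigma$ is a face of $X$. Hence the spectral sequence has a single row, which is the augmented cochain complex of $X$.
\end{proof}

From now on, we fix $\AG$ and such a graph $G$.

\section{Leaf diagrams}\label{sec:leaf}

By Agol's theorem \cite{Agol}, we may assume that $Y$ fibers over the circle, with connected fiber $F$ and pseudo-Anosov monodromy of dilatation $\lambda$. Let $\Gamma=\pi_1(Y)$, and let $t\colon\Gamma\to\Z$ be the fibration class. The universal cover of $Y$ is $\OO\times\R=\HH^3$, where $\OO$ is the universal cover of $F$. The suspension flow increases the second coordinate $\tau$, and $\gamma(y,\tau)=(\gamma y,\tau+t(\gamma))$.

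The plane $\OO$ has a nonpositively curved singular flat metric and two invariant foliations. We call them horizontal and vertical, in such a way that $\gamma$ multiplies vertical lengths by $\lambda^{t(\gamma)}$ and horizontal lengths by $\lambda^{-t(\gamma)}$. A point is \emph{periodic} if it is fixed by an element with $t>0$; such an element has no other fixed point.

We use the following standard facts \cite{FLP}. A regular leaf is a line that divides $\OO$ into two convex \emph{half-planes}. Distinct regular leaves have no common end. The half-planes give a neighborhood basis for each point of the circle at infinity. Nonsingular periodic points are dense, and their leaves are regular. Every half-leaf is dense in every finite cover of $F$.

A \emph{polygon} is a compact intersection of finitely many closed half-planes, with nonempty interior. Its corners are right angles. A corner is \emph{primary} if the counterclockwise boundary turns there from horizontal to vertical, and \emph{secondary} otherwise. Each side contains exactly one primary corner. The leaves through two nonadjacent sides are disjoint. Otherwise, together with an arc of the boundary, they would enclose a disk with only three convex corners, contrary to the Gauss--Bonnet theorem.

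Fix a singular point, with $p\geq3$ prongs. Obtain $G^+$ from $G$ by attaching $p-2$ new large vertices of degree one to each small vertex. Let $\wt G$ be the universal cover of $G^+$.

\begin{thm}\label{thm:leaf}
There are a subgroup $H_0\cong\pi_1(G^+)$ of $\pi_1(F)$ and an $H_0$-equivariant family of polygons, indexed by the vertices of $\wt G$, with the following properties.
\begin{enumerate}
\item Two polygons meet only if their vertices are adjacent. In that case they share one primary corner, and lie in opposite quadrants at it.
\item Every primary corner is periodic. Every primary corner of a small polygon is shared, and no two consecutive primary corners of a large polygon are both shared.
\item Let $a_x$ and $b_x$ be the vertical and horizontal leaves through a primary corner $x$. These leaves are all distinct, they cross only at corners, and they meet the polygons only along sides.
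\end{enumerate}
\end{thm}

\begin{proof}
Let $P$ be a small $2p$-gon around the singular point, with periodic primary corners. For a primary corner $x$ of $P$, let $Q_x$ be the open quadrant at $x$ opposite to $P$, and put $V_x=\OO\sm Q_x$. Far out on each of the two rays bounding $Q_x$, take a closed half-plane that is cut off by a transverse leaf and contains the end of the ray. Let $U_x$ be the union of $\overline Q_x$ with these two half-planes. If they are far enough out, then the sets $U_x$ are pairwise disjoint, and $U_x$ misses all the side leaves of $P$ other than $a_x$ and $b_x$.

At each small vertex of $G^+$, label the edges $e$ bijectively by the primary corners $x_e$ of $P$. Now fix a large vertex $w$. The closure of $V_x$ omits an arc of the circle at infinity, so $\pi_1(F)$ can move $V_x$ into any neighborhood of any point of that circle. Choose $\gamma_e\in\pi_1(F)$, for the edges $e$ at $w$, so that the sets $\gamma_eV_{x_e}$ have disjoint closures.

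On each ray bounding $\gamma_eQ_{x_e}$, mark a segment that starts at the corner and ends in the interior of the chosen half-plane. The convex set $\bigcap_e\gamma_e\overline Q_{x_e}$ contains all the marked segments. Remove from it finitely many half-planes that cover the circle at infinity and miss these segments. We get a polygon $P_w$ which has each $\gamma_ex_e$ as a primary corner. No two of these corners are consecutive, since their leaves are disjoint. Perturb the other primary corners to make them periodic.

Every side leaf of $P_w$ that does not pass through $\gamma_ex_e$ lies in $\gamma_eU_{x_e}$. Indeed, either it misses both leaves through that corner and lies in the quadrant, or it carries an adjacent side and lies in one of the two half-planes.

Now develop the tree $\wt G$. If a vertex over $w$ is assigned the polygon $\delta P_w$, then its neighbor across $e$ is assigned $\delta\gamma_eP$. This defines a homomorphism $\pi_1(G^+)\to\pi_1(F)$ and an equivariant family. An edge of $\wt G$ has a corner $x$ and a region $U$, which is a translate of some $U_{x_e}$. Leave aside the point $x$ and the two leaves through it. We claim that the polygons and leaves on the side of the large endpoint lie in $U$, and that those on the side of the small endpoint miss $U$.

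This follows by induction on the distance from the edge. The induction passes a small vertex because the sets $U_x$ are disjoint. It passes a large vertex because $\gamma_{e'}V_{x_{e'}}\subset\gamma_eQ_{x_e}$ for $e'\neq e$. The claim gives (1) and (3), and it shows that the homomorphism is injective.
\end{proof}

Let $\mc X$ be the set of primary corners. The group $H_0$ acts freely on $\mc X$; let $x_1,\dots,x_k$ represent the orbits.

No end of $a_x$ or $b_x$ lies in the limit set of $H_0$. Otherwise a half-leaf would stay in a compact part of $\OO/H_0$. By Scott's theorem \cite{Sco}, that part embeds as a proper subsurface of a finite cover of $F$, whereas half-leaves are dense.

We can therefore choose, equivariantly, an open \emph{end half-plane} around each end of each $a_x$ and $b_x$, bounded by a transverse leaf. We make their closures pairwise disjoint, and disjoint from the polygons and from the other leaves $a_{x'},b_{x'}$. Let $\Omega$ be the complement of all the end half-planes.

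Shorten the segments $a_x\cap\Omega$ and $b_x\cap\Omega$ slightly. Let $\wt\Sigma_0\subset\Omega$ be an invariant regular neighborhood of the polygons and these segments, whose boundary crosses each $a_x$ and $b_x$ along transverse leaves. The compact surface $\Sigma_0=\wt\Sigma_0/H_0$ contains arcs $a_i$ and $b_i$ for $1\leq i\leq k$. The regions between these arcs that miss $\del\Sigma_0$ are exactly the polygons, one for each vertex of $G^+$. This is our \emph{leaf diagram}.

\section{Flow boxes}\label{sec:boxes}

For each $i$, choose an element of $\Gamma$ with $t>0$ that fixes $x_i$ and the four rays at $x_i$. Let $g_i$ be a large power of it, and put $T_i=t(g_i)$. Define $g_x$ and $T_x$ for all $x\in\mc X$ by conjugating with $H_0$.

There are thin closed rectangles $A_x$ around $a_x\cap\Omega$ and $B_x$ around $b_x\cap\Omega$, with their short sides on $\del\Omega$, such that $g_xB_x=A_x$. As the powers are large, these rectangles lie in $\Omega$, and two of them meet only when their leaves cross. The intersections $A_x\cap B_{x'}$ lie in the interior of $\wt\Sigma_0$. Let $H$ be the group generated by $H_0$ and $g_1,\dots,g_k$.

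Choose an invariant continuous function $\theta\colon\wt\Sigma_0\to[0,\frac13]$ that vanishes exactly on the boundary. On each rectangle, let $\mu$ be a function of the long coordinate which is $0$ inside $\wt\Sigma_0$ and increases to $1$ at the short sides. We write $\mu_A$ or $\mu_B$ according to the rectangle. Define the \emph{slab} and the \emph{handles}
\[
\{(y,\tau): y\in\wt\Sigma_0,\ |\tau|\leq\theta(y)\},\qquad
\{(y,\tau): y\in A_x,\ \mu_A(y)\leq\tau/T_x\leq1-\mu_B(g_x^{-1}y)\}.
\]
A handle is a tapered flow box running from the slab to its $g_x$-translate. Let $\wt M$ be the union of the $H$-translates of these pieces, and let $M=\wt M/H$.

A sutured manifold is a \emph{homology product} if $H_*(M,R_\pm;\Z)=0$.

\begin{thm}\label{thm:block}
The group $H$ is the free product $H_0*\langle g_1\rangle*\dots*\langle g_k\rangle$. The space $M$ is a sutured handlebody with fundamental group $H$, which the flow enters along $R_-$ and leaves along $R_+$. Furthermore:
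\begin{enumerate}
\item every flow line meets $\wt M$ in a connected set;
\item a forward or backward half-orbit that stays in a compact part of $\HH^3/H$ meets the interior of $M$ at arbitrarily large times;
\item $M$ is a homology product, and $\AG$ is a direct summand of $\SFH(M)$.
\end{enumerate}
\end{thm}

We prove this in three lemmas. For a rectangle $R=A_x$ or $B_x$, let $E(R)$ be the union of its two end half-planes. A \emph{letter} is an element $\rho=hg_i^{\pm1}h'$ of the abstract free product, where $h,h'\in H_0$. It carries a \emph{source} rectangle $s(\rho)$ onto a \emph{target} rectangle $r(\rho)$. A positive letter carries some $B_x$ to some $A_{x'}$, and a negative letter does the reverse. A word $\rho_n\cdots\rho_1$ is reduced when $r(\rho_j)\neq s(\rho_{j+1})$ for all $j$.

The half-planes beyond the long sides of $s(\rho)$ are carried to the half-planes beyond the short sides of $r(\rho)$. Hence
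\begin{equation}\label{eq:pp}
y\notin s(\rho)\cup E(s(\rho))\quad\Longrightarrow\quad \rho y\in E(r(\rho)).
\end{equation}
In a reduced word, $E(r(\rho_j))$ misses $s(\rho_{j+1})\cup E(s(\rho_{j+1}))$. So once the hypothesis of \eqref{eq:pp} holds at one letter, it holds at all the later ones.

\begin{lem}\label{lem:interval}
The first two sentences of Theorem \ref{thm:block} and statement (1) hold.
\end{lem}

\begin{proof}
Let $h=\rho_n\cdots\rho_1$ be reduced, let $y_0\in\Omega$, and put $y_j=\rho_jy_{j-1}$. By \eqref{eq:pp}, $y_n$ lies in $\Omega$ only if $y_{j-1}\in s(\rho_j)$ for every $j$. Taking $y_0$ outside all the rectangles shows that $H$ is the free product.

If $y_n\in\Omega$, then $r(\rho_j)$ meets $s(\rho_{j+1})$ for each $j$, so all the letters have the same sign. Thus a flow line that meets two translates of $\Omega\times\{0\}$ runs from one to the other through a chain of translates of the boxes $A_x\times[0,T_x]$. At each intermediate stage it passes through a translate of some $A_x\cap B_{x'}$. Consequently the slabs and handles meet only as prescribed, and $M$ is a thickening of $\Sigma_0$ with $k$ one-handles attached.

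A flow line in a box meets the handle in an interval, possibly empty. This interval reaches an end of the box exactly when the line meets the slab at that end. This proves (1). The entrance and exit times are continuous wherever they are finite, and the suture consists of the points where they agree.
\end{proof}

\begin{lem}
Statement (2) of Theorem \ref{thm:block} holds.
\end{lem}

\begin{proof}
We first show that every closed orbit of $\HH^3/H$ lies in $M$. Let $h\in H$ have $t(h)>0$ and fix $y_0$. After conjugating, we may take $h=\rho_n\cdots\rho_1$ to be cyclically reduced, and we get a periodic sequence $y_j=\rho_jy_{j-1}$. Suppose that $y_{j-1}\notin s(\rho_j)$ for some $j$. Applying \eqref{eq:pp} to $h$ or to $h^{-1}$, we find that either $y_j\in E(r(\rho_j))$ for all $j$, or $y_{j-1}\in E(s(\rho_j))$ for all $j$.

Some letter is positive. In the first case, rotate the word so that this letter is $\rho_n$. Then $y_0$ lies in an open half-plane which is bounded by a horizontal leaf, and which $h$ maps into itself. This is impossible, because $h$ fixes $y_0$ and multiplies the vertical distance from $y_0$ to the boundary by $\lambda^{t(h)}>1$. In the second case, rotate the word so that $\rho_1$ is positive, and argue with $h^{-1}$ and horizontal distance. Hence $y_{j-1}\in s(\rho_j)$ for all $j$, and the orbit lies in $M$.

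Let $\Lambda$ be the union of the complete orbits contained in $M$. It is compact, and it lies in the interior of $M$, since these orbits cross the slabs inside the sets $A_x\cap B_{x'}$.

Now consider a half-orbit in a compact part of $\HH^3/H$. Suppose it accumulates at a nonsingular point. Then it passes close to the center of any small rectangle $R$ around that point at two widely separated times. The corresponding element of $H$ stretches $R$ across itself, so it has a fixed point in $R$. The accumulation point is thus a limit of closed orbits, and lies in $\Lambda$. If instead all the accumulation points are singular, they form closed orbits. In either case the half-orbit accumulates on $\Lambda$.
\end{proof}

\begin{lem}
Statement (3) of Theorem \ref{thm:block} holds.
\end{lem}

\begin{proof}
The $i^{\text{th}}$ handle is a cube, with two opposite sides in $R_+$ and two in $R_-$. Let $X_i$ be a saddle-shaped octagon in it, bounded by the four lateral edges, by the two ends of the strip $A_{x_i}\cap\wt\Sigma_0$, and by the two ends of the strip around $b_i$ at the top of the cube. After a small isotopy, $\Sigma=\Sigma_0\cup\bigcup_iX_i$ is bounded by the suture and splits $M$ into two compression bodies. Their attaching curves $\beta_i$ and $\alpha_i$ are obtained by closing up $a_i$ and $b_i$ across $X_i$. They cross once in $X_i$, at a point $z_i$. The regions of this Heegaard diagram that miss $\del\Sigma$ are again exactly the polygons.

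Since $g_i$ preserves the quadrants at $x_i$, a neighborhood of $\alpha_i\cup\beta_i$ is a sphere with four holes. So the two points $x_i,z_i$ of $\alpha_i\cap\beta_i$ have opposite signs. Therefore $\det(\alpha_i\cdot\beta_j)$ is the signed count of the generators that consist of secondary corners only.

An arc through an unshared primary corner contains just one secondary corner. By Theorem \ref{thm:leaf}(2), such a generator must therefore contain all the secondary corners of all the large polygons, and these use each arc exactly once. The determinant is thus $\pm1$. It follows that $M$ is a homology product, and that the diagram has no periodic domains and is admissible.

Let $\mathbf x$ be the generator that uses $z_i$ when $x_i$ is an unshared corner of a polygon of $G^+\sm G$, and uses $x_i$ otherwise. A generator in the same $\mathrm{Spin}^c$ structure differs from $\mathbf x$ by a domain $\sum n_PP$. It therefore equals
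\[
\mathbf x+\sum_Pn_P\,(\text{secondary corners of }P-\text{primary corners of }P).
\]
All the coefficients here must be $0$ or $1$. The secondary corners force $n_P\in\{0,1\}$, the unshared corners force $n_P=0$ outside $G$, and the shared corners force $\{P:n_P=1\}$ to be independent. Conversely, every independent set gives a generator. So the generators in this $\mathrm{Spin}^c$ structure are the elements of $I(G)$.

A positive domain between two of them is a union of disjoint polygons, and its Maslov index is the number of polygons. An embedded convex polygon contributes $\pm1$ to the differential \cite[Lemma 9.11]{Ras}. Hence this summand of the Floer complex is a signed complex on $I(G)$, and Lemma \ref{lem:poset} applies.
\end{proof}

\section{Finite covers}\label{sec:covers}

If a closed surface $S$ cuts a closed manifold into the union of a sutured manifold $M$ and a product $N\times[0,1]$, glued along the sutures, we say that the manifold is a \emph{closure} of $M$ along $S$, with \emph{auxiliary surface} $N$.

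\begin{thm}\label{thm:cover}
Suppose the powers $g_i$ are large enough, and let $g_0$ be any integer. Then some finite cover $Y'$ of $Y$ is a closure of $M$ along a connected surface $S$ of genus greater than $g_0$, with connected auxiliary surface $N$. Moreover, some class in $H^1(Y';\Z)$ vanishes on $M$ but not on $N$.
\end{thm}

We need three results about $\Gamma$.
\begin{itemize}
\item A finitely generated subgroup of infinite index is quasiconvex unless it is a virtual fiber group. This follows from tameness and the covering theorem \cite{Agt,CG,Can}.
\item A quasiconvex subgroup is separable, and is a retract of a subgroup of finite index \cite{Agol,HW}.
\item Any two points of $\del\HH^3$ are separated by the limit circle of a quasi-Fuchsian closed orientable surface subgroup \cite{KM,BW}.
\end{itemize}

Our aim is to subtract from $t$ a class that agrees with $t$ on $H$, but grows slowly along the flow away from $M$. This class will count crossings of walls, which we now choose.

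The free groups $H_0$ and $H$ are quasiconvex. Let $\xi_i^\pm\in\del\HH^3$ be the attracting and repelling points of $g_i$. They lie outside the limit set of $H_0$, since no power of $g_i$ lies in $H_0$. They lie in distinct $H_0$-orbits, since the points $x_i$ do. Choose closed disks $D_i^\pm$ around them whose $H_0$-translates are pairwise disjoint.

Choose a quasi-Fuchsian surface group $J_i$ whose limit circle $c_i$ separates $\xi_i^+$ from $\xi_i^-$. After conjugating along the axis of $g_i$, we may assume that $c_i$ lies in the interior of $D_i^-$. None of these choices depends on the power defining $g_i$. We now fix that power so large that $g_i$ maps the complement of a small disk around $\xi_i^-$, disjoint from $c_i$, into the interior of $D_i^+$.

By Klein's combination theorem, the circles $c_i$ have closed annular neighborhoods $\mc N_i$ in the domain of discontinuity of $H$, whose $H$-translates are pairwise disjoint. The translates of the circles are dual to the Bass--Serre tree of $H$ that has vertex group $H_0$ and stable letters $g_i$.

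Let $\Pi_i$ be a $J_i$-invariant plane in the convex hull of $c_i$, such as a boundary component of the hull. Give the \emph{walls} $h\Pi_i$, for $h\in H$, the weight $T_i$. For $p,q\in\HH^3$, let $f_H(p,q)$ be the signed weighted number of these walls that separate $p$ from $q$. A point on a wall is counted on its positive side. By the description of the tree, we can coorient the walls so that $f_H(p,hp)=t(h)$ for all $h\in H$.

Since $\tau$ is coarsely Lipschitz, the flow lines, parametrized by $\tau$, are uniform quasigeodesics.

\begin{lem}\label{lem:estimate}
There are a constant $c$ and an $H$-cocompact convex set $C\supset\wt M$ with the following property. For any flow segment from $p$ to $q$, we have $f_H(p,q)\leq c+\ell$. Here $\ell$ is the time between the first and the last point of the segment in $C$, and $\ell=0$ if there are no such points.
\end{lem}

\begin{proof}
Let $C_0$ be the convex hull of the limit set of $H$, and let $\pi$ be the nearest point projection to it. The walls are uniformly quasiconvex, and each comes within a bounded distance of $C_0$. So a wall that meets the geodesic from $p$ to $\pi p$ comes within a bounded distance of $\pi p$. The number of such walls is bounded, and hence so is $f_H(p,\pi p)$.

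For a fixed $p_0$, the function $f_H(p_0,\cdot)-\tau$ is $H$-invariant, so it is bounded on $C_0$. Thus $f_H(p,q)$ differs from $\tau(\pi q)-\tau(\pi p)$ by a bounded amount. Either $\pi p$ and $\pi q$ are a bounded distance apart, or the flow segment passes within a bounded distance of each of them. Take $C$ to be a large enough neighborhood of $C_0$.
\end{proof}

Suppose that $J_i'\subset J_i$ have finite index, and that $\Gamma'$ contains $H$ and all the $J_i'$. The \emph{cores} of $\Gamma'$ are the sets $\gamma C$, indexed by $\Gamma'/H$. Its \emph{walls} are the sets $\gamma\Pi_i$, indexed by $\Gamma'/J_i'$. We say that the walls $\gamma h\Pi_i$, for $h\in H$, \emph{belong} to the core $\gamma C$.

Fix a nontrivial element $r\in H$ represented by a loop in $R_-$, and let $s$ be the number of sutures of $M$.

\begin{lem}\label{lem:sparse}
For every $R$, we can choose the $J_i'$ and a finite index subgroup $\Gamma'\subset\Gamma$ so that:
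\begin{enumerate}
\item distinct cores are more than $R$ apart;
\item a wall within distance $R$ of a core belongs to it;
\item all the walls that meet a given set of diameter at most $R$ belong to one core;
\item $\Gamma'$ retracts onto the free product $\Theta=H*J_1'*\dots*J_k'$, and $J_1'$ has genus greater than $s$;
\item no closed surface subgroup of $\Gamma'$ of genus at most $g_0$ contains $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_i$ be the union of the limit set of $H$ with all the annuli $h\mc N_j$ other than $\mc N_i$. It is compact and misses $c_i$. By proper discontinuity, all but finitely many $j\in J_i$ satisfy $jZ_i\subset\mc N_i$ and move the convex hull of $Z_i$ more than any prescribed distance off itself. By residual finiteness, we can choose $J_i'$, of large genus, so that all its nontrivial elements have both properties.

Consider the Bass--Serre tree of the abstract free product $\Theta$. Its vertices are the cores and walls of $\Theta$, and its edges record which walls belong to which cores. By induction on distance, every vertex in the branch at $\Pi_i$ that contains $C$ has its limit set in $Z_i$. So two vertices in different branches at a wall are more than $R$ apart, provided the prescribed distance was large enough. In particular, $\Theta$ embeds in $\Gamma$. Two distinct vertices within distance $R$ are either adjacent, or are walls of a common core. In a tree, any set of vertices at mutual distance two has a common neighbor. This proves (1)--(3) for $\Theta$.

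Being a free product, $\Theta$ has infinite index and is not a virtual fiber group, so it is quasiconvex. Let $\mc K$ be a compact set containing the $R$-neighborhoods of fundamental sets for $H$ on $C$ and for $J_i'$ on $\Pi_i$. Choose $\Gamma'\supset\Theta$ which retracts onto $\Theta$, and which omits the finitely many $\gamma\notin\Theta$ with $\gamma\mc K\cap\mc K\neq\varnothing$. Then cores or walls of $\Gamma'$ within distance $R$ of each other lie in a single translate of the tree. This gives (1)--(4).

For (5), recall that $\Gamma$ has only finitely many conjugacy classes of closed surface subgroups of each genus \cite[Corollary 8.8.6]{Thu}. Only finitely many members of each class contain $r$. Indeed, a virtual fiber group has finitely many conjugates, and the translates of a quasi-Fuchsian convex hull are locally finite. None of these finitely many groups lies in $\Theta$. If one did, it would be conjugate into some $J_i'$ by the Kurosh theorem, and $r$ is not. Using separability, we shrink $\Gamma'$ to omit one element of each.
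\end{proof}

Let $Y'=\HH^3/\Gamma'$. By (1), $M$ embeds in $Y'$. Let $f(p,q)$ be the signed weighted count of all the walls of $\Gamma'$ that separate $p$ from $q$. Put
\[
\Psi(q)=\tau(q)-f(p_0,q),\qquad u(\gamma)=t(\gamma)-f(p_0,\gamma p_0),
\]
where $p_0\in\wt M$. Then $u\colon\Gamma'\to\Z$ is a homomorphism, and $\Psi(\gamma q)=\Psi(q)+u(\gamma)$. By (2), $u$ vanishes on $H$, and $|\Psi|\leq c'$ on $\wt M$ for a constant $c'$ that does not depend on $R$.

\begin{lem}\label{lem:lyap}
If $R$ is large enough, the following hold.
\begin{enumerate}
\item Along any flow segment, $\Psi$ decreases by at most $3c$.
\item If a flow segment runs from $\gamma\wt M$ to a different translate $\gamma'\wt M$, where $\gamma,\gamma'\in\Gamma'$, then $u(\gamma')>u(\gamma)$.
\item A half-orbit on which $\Psi$ is bounded meets the interior of a translate of $\wt M$ at arbitrarily large times.
\end{enumerate}
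\end{lem}

\begin{proof}
Fix $L>5c+2c'$. A \emph{visit} of a flow segment to a core is the subsegment between its first and last points in that core. A visit stays within a uniformly bounded distance of its core. So for large $R$, distinct visits are separated by time at least $L$, and every wall that meets a visit belongs to its core. We also take $R$ larger than the diameter of any flow segment of duration $2L$.

Cut the rest of the segment into $m$ pieces whose durations lie in $[L,2L]$, together with at most two shorter pieces at the ends. There are at most $m+1$ visits. By Lemma \ref{lem:estimate}, $\Psi$ decreases by at most $c$ along a visit. The walls that meet any other piece belong to one core, and the piece spends no time in that core. So Lemma \ref{lem:estimate} shows that $\Psi$ increases along the piece by at least its duration minus $c$. The total increase is therefore at least
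\[
m(L-2c)-3c.
\]

This proves (1). In (2) we have $m\geq1$, and so $u(\gamma')-u(\gamma)\geq L-5c-2c'>0$. In (3), $m$ is bounded, so the half-orbit eventually stays within a bounded distance of one core. Now apply Theorem \ref{thm:block}(2).
\end{proof}

An orbit that leaves $\wt M$ never returns to it. So (2) and (3) imply that $u\neq0$. Let $\wh Y$ be the infinite cyclic cover of $Y'$ determined by $\ker u$, and let $\vartheta$ be the generating deck transformation that increases $\Psi$. Let $M_n=\vartheta^nM_0$ be the lifts of $M$, and denote the flow by $\phi$. After a bounded equivariant change, $\Psi$ becomes a continuous proper function on $\wh Y$.

\begin{lem}\label{lem:section}
There is a continuous function $\Phi\colon\wh Y\to\R$ with $\Phi\circ\vartheta=\Phi+1$ and $\Phi|_{M_0}=0$. It is nondecreasing along the flow, and strictly increasing wherever its value is not an integer.
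\end{lem}

\begin{proof}
For a large constant $b$, let $\mc U^+$ be the union of the forward orbits from $\{\Psi\geq b\}\cup\bigcup_{n\geq1}M_n$. Let $\mc U^-$ be the union of the backward orbits from $\{\Psi\leq-b\}\cup\bigcup_{n\leq0}M_n$. These sets are disjoint, by Lemma \ref{lem:lyap}(1) and (2).

They are also closed. Suppose that $p_j\to p$, where $p_j$ is the end of a flow segment starting in the set that generates $\mc U^+$. By Lemma \ref{lem:lyap}(1), these segments lie in a fixed compact set. If their durations are bounded, then $p\in\mc U^+$. Otherwise the backward orbit of $p$ is bounded, and so it meets the interior of some $M_n$. Then some of the segments meet $M_n$ too. This forces $n\geq1$, and again $p\in\mc U^+$. The argument for $\mc U^-$ is symmetric.

The complement of $\mc U^+\cup\mc U^-$ has compact closure, and this closure contains no complete orbit by Lemma \ref{lem:lyap}(3). Hence there is a $T$ such that every $p$ in the complement has $\phi_{\pm T}(p)\in\mc U^\pm$. Choose a continuous $\chi\colon\wh Y\to[0,1]$ that is $1$ on $\mc U^+$ and $0$ on $\mc U^-$, and put
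\[
\bar\chi(p)=\frac1{2T}\int_{-T}^T\chi(\phi_\sigma p)\,d\sigma.
\]
The derivative of $\bar\chi$ along the flow is $(\chi(\phi_Tp)-\chi(\phi_{-T}p))/2T$. It is nonnegative everywhere, and positive outside $\mc U^+\cup\mc U^-$. Also $\bar\chi>\frac12$ on $\mc U^+$ and $\bar\chi<\frac12$ on $\mc U^-$, and $\bar\chi$ is $0$ or $1$ outside a compact set.

Rescale and truncate $\bar\chi$ near the value $\frac12$. We get a function $\beta\colon\wh Y\to[0,1]$ that is $1$ on $\mc U^+$ and $0$ on $\mc U^-$, and that strictly increases along the flow wherever $0<\beta<1$. The locally finite sum
\[
\Phi=\sum_{n\geq0}\beta\circ\vartheta^{-n}-\sum_{n<0}\bigl(1-\beta\circ\vartheta^{-n}\bigr)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The level set $\Phi^{-1}(\frac12)$ is locally the graph of a continuous function over a fiber. It projects to a closed, locally flat surface $S\subset Y'$. Cutting along $S$ gives $W=\Phi^{-1}[-\frac12,\frac12]$, which contains $M_0$ and no other lift of $M$.

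By Lemma \ref{lem:lyap} and Theorem \ref{thm:block}(1), an orbit that leaves $M_0$ in either direction goes on to $\del W$ without returning. An orbit that misses the interior of $M_0$ crosses $W$ in finite time. So the orbits of the second kind form a product $N\times[0,1]$, and the rest of $W$ is $M$ with collars added along $R_\pm$.

Since $M$ is a connected homology product, $R_+$ and $R_-$ are connected. So the component of $W$ that contains $M$ has connected top and bottom. The other components are products. We may therefore discard parallel copies and assume that $S$ and $W$ are connected.

Each component of $N$ is now bounded by a nonempty union of sutures, which is thus null-homologous in $Y'$. Since $H$ is a retract of $\Gamma'$, the group $H_1(R_-)\cong H_1(M)$ injects into $H_1(Y')$. Hence this union is all of $\del R_-$, and $N$ is connected.

The surface $S$ is nonseparating. It is locally a graph over the fibers, so $\chi(S)$ is the value on $[S]$ of the Euler class of the fibration. By Thurston's inequality \cite{Thn}, $S$ is norm minimizing, and hence incompressible. Its fundamental group contains $r$, so its genus exceeds $g_0$ by Lemma \ref{lem:sparse}(5).

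Finally, the quotient of $H_1(Y')$ by the images of $H_1(M)$ and $H_1(N)$ is generated by $s$ elements. On the other hand, the retraction $\Gamma'\to\Theta\to J_1'$ kills $H$, so $H_1(Y')/H_1(M)$ has rank greater than $s$. Hence $H_1(N)$ has infinite image in $H_1(Y')/H_1(M)$, and this gives the required class.
\end{proof}

\section{Floer homology}\label{sec:floer}

For a surface $S$ of genus $g$ in a closed manifold $Y$, let $\HF^\circ(Y|S)$ be the sum of the Floer groups over the $\mathrm{Spin}^c$ structures with $\langle c_1,[S]\rangle=2g-2$. Here $\HF^\circ$ is either $\wh{\HF}$ or $\HF^+$. With coefficients in $\Z/2$, Lekili \cite{Lek} identified $\HF^+(Y|S)$ for a closure with sutured Floer homology. We need integer coefficients, and the following special case is enough.

\begin{lem}\label{lem:closure}
Let $M$ be a connected homology product. There is a $g_0\geq2$ with the following property. Suppose $Y$ is a closure of $n$ disjoint copies of $M$ along a connected surface $S$ of genus $g$, with connected auxiliary surface, and $g-1\geq ng_0$. Then $\SFH(M)^{\otimes n}$ is a direct summand of $\HF^\circ(Y|S)$.
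\end{lem}

\begin{proof}
We first recall from \cite{OSsymp,Ni} that $\HF^\circ(Y|S)$ does not change if we reglue along $S$. A Dehn twist about a nonseparating curve in $S$ amounts to a surgery on that curve. In the third manifold of the exact triangle, $[S]$ is represented by a surface of genus $g-1$. So the third term vanishes by the adjunction inequality \cite{OSprop}.

Next we choose a convenient gluing. Attach to $M$ a thickened connected planar surface that has one boundary component left free. The result is a homology product with a single suture; let $g_1$ be the genus of its $R_\pm$. Glue $R_+$ to $R_-$ so that the induced symplectic automorphism of $H_1(R_-)$ is the homological monodromy of a fibered knot in $S^3$. This exhibits our manifold as the complement of a Seifert surface for a knot $K_1$ in an integer homology sphere $Z_1$.

Decomposing along product disks preserves $\SFH$ \cite[Lemma 9.13]{Ju1}. So \cite[Theorem 1.5]{Ju2} gives $\wh{\HFK}(Z_1,K_1,g_1)\cong\SFH(M)$. Choose a free complex with this homology, supported in an interval of Maslov gradings of length $w$. Take $g_0\geq\max(g_1,w+2)$.

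Let $(Z,K)$ be the connected sum of $n$ copies of $(Z_1,K_1)$ with the torus knot $T_{2,2j+1}$, where $j=g-ng_1$. The $0$-surgery $Z_0$ on $K$ is obtained from $Y$ by regluing along $S$. By the K\"unneth formula \cite{OSknot}, $\wh{\HFK}(Z,K,g)$ is the homology of a free complex $\mc C$ supported in an interval of length $nw$, and it has $\SFH(M)^{\otimes n}$ as a summand.

By \cite[Section 4.8]{OSint}, $\HF^+(Z_0|S)$ is the homology of the mapping cone of
\[
v\pm h\colon C\{i\geq0\text{ or }j\geq g-1\}\longrightarrow C\{i\geq0\},
\]
where $C=\mathit{CFK}^\infty(Z,K)$. The sign depends on the orientation system. The map $v$ is the quotient map, and $h$ lowers the Maslov grading by $2g-2$. As $\wh{\HFK}$ vanishes in Alexander gradings above $g$, the cone of $v$ is homotopy equivalent to a shift of $C\{i=-1,\,j=g-1\}$, and hence of $\mc C$.

The complexes are bounded below, so the homological perturbation lemma applies to $h$. It adds to the differential of $\mc C$ terms that lower the grading by at least $2g-1$. Since $2g-1>nw+1$, all these terms vanish. Thus $\HF^+(Z_0|S)\cong H_*(\mc C)$.

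For $\wh{\HF}$, replace each complex by the cone of $U$. The map $U$ vanishes on $C\{i=-1,\,j=g-1\}$. So $\mc C$ is replaced by two copies of itself, shifted by one, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Carry out Sections \ref{sec:posets}--\ref{sec:boxes} with the group $\Z^2\oplus\AG^2$ in place of $\AG$, taking the powers $g_i$ as in Section \ref{sec:covers}. Take $g_0$ from Lemma \ref{lem:closure}. Take $Y'$, $S$, $N$ and a class $v\in H^1(Y';\Z)$ from Theorem \ref{thm:cover}, and write $v(H_1(N))=m\Z$ with $m\geq1$.

For $n$ prime to $m$, let $Y_n$ be the cover determined by $v$ modulo $n$. The preimage of $N$ in $Y_n$ is connected, and the preimage of $M$ consists of $n$ copies of $M$. So $Y_n$ is a closure of these copies along a connected surface, whose genus $g$ satisfies $g-1\geq ng_0$.

By Lemma \ref{lem:closure} and Theorem \ref{thm:block}(3), both $\wh{\HF}(Y_n)$ and $\HF^+(Y_n)$ have $(\Z^2\oplus\AG^2)^{\otimes n}$ as a direct summand. This group in turn has $\AG^{\oplus2^n}$ as a direct summand. The case $n=1$ is the first assertion.
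\end{proof}

The theorem can be applied to any finite cover of $Y$. Hence $Y$ has a cofinal tower of covers in which every finitely generated abelian group eventually occurs as a summand of the Floer homology.

Our argument gives no uniform growth rate along such a tower, and the cover $Y'\to Y$ need not be regular. The summands also lie in non-torsion $\mathrm{Spin}^c$ structures, so the method says nothing about covers that are rational homology spheres. It remains to be seen whether, for a fixed prime $p$, every sufficiently deep cover of $Y$ has $p$-torsion in its Floer homology.

\begin{thebibliography}{99}

\bibitem{AM} M. Abouzaid and C. Manolescu, \emph{Canonical orientations in Heegaard Floer theory}, arXiv:2401.13096.

\bibitem{Agt} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013).

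\bibitem{AT} A. Alfieri and C. C. Tsang, \emph{Heegaard Floer theory and pseudo-Anosov flows I}, preprint (2025).

\bibitem{BW} N. Bergeron and D. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012).

\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem{Can} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996).

\bibitem{CLW} Z. Cheng, Z. Li and J. Wang, \emph{Torsion in Heegaard Floer homology}, arXiv:2612.22472.

\bibitem{Cso} P. Csorba, \emph{Subdivision yields Alexander duality on independence complexes}, Electron. J. Combin. \textbf{16} (2009).

\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{Fri} D. Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982).

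\bibitem{HW} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008).

\bibitem{JM} S. Jabuka and T. Mark, \emph{On the Heegaard Floer homology of a surface times a circle}, Adv. Math. \textbf{218} (2008).

\bibitem{Ju1} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem{Ju2} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).

\bibitem{KM} J. Kahn and V. Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012).

\bibitem{Lek} Y. Lekili, \emph{Heegaard Floer homology of broken fibrations over the circle}, Adv. Math. \textbf{244} (2013).

\bibitem{Liu} Y. Liu, \emph{Virtual homological spectral radius of surface automorphisms}, J. Amer. Math. Soc. \textbf{33} (2020).

\bibitem{MS} C. Manolescu and S. Sarkar, \emph{A knot Floer stable homotopy type}, arXiv:2108.13566.

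\bibitem{Ni} Y. Ni, \emph{Heegaard Floer homology and fibred 3-manifolds}, Amer. J. Math. \textbf{131} (2009).

\bibitem{OSprop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem{OSsymp} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004).

\bibitem{OSint} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008).

\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University (2003).

\bibitem{Sar} S. Sarkar, \emph{Grid diagrams and shellability}, arXiv:0901.2156.

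\bibitem{Sco} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978).

\bibitem{Sun} H. Sun, \emph{Virtual homological torsion of closed hyperbolic 3-manifolds}, J. Differential Geom. \textbf{100} (2015).

\bibitem{Thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes (1979).

\bibitem{Thn} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339.

\end{thebibliography}

\end{document}
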